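\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Core}{Core}

\title[Typical structure of binary matroids: an elementary proof]{An elementary proof of the typical structure theorem for hereditary properties of binary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Grosser, Hatami, Nelson and Norin on the typical structure of hereditary properties of binary matroids, and answer their question about the entropy of thin properties.
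\end{abstract}
\maketitle

\section{Introduction}

Many theorems of extremal graph theory have counterparts for subsets of $\F_2^n$. When the graph argument uses the regularity lemma, the counterpart is often proved by higher order Fourier analysis, and then depends on the inverse theorem for the Gowers norms~\cite{TZ12}. We show that one such result, the typical structure theorem for binary matroids, follows from averaging and the union bound.

In this paper a \emph{space} is a finite vector space over $\F_2$. A \emph{matroid} on a space $V$ is a function $M\colon V\setminus\{0\}\to\{0,1\}$. Its \emph{dimension} is $\dim V$, and $M[W]$ denotes its restriction to a subspace $W$. A \emph{hereditary property} is a class of matroids which is closed under linear isomorphisms and under such restrictions. It is \emph{non-trivial} if it has members of every dimension.

The questions considered here come from graph theory, where they go back to Erd\H{o}s, Kleitman and Rothschild~\cite{EKR76}. Alekseev~\cite{Ale92} and Bollob\'as and Thomason~\cite{BT97} estimated the number of graphs in an arbitrary hereditary property, and Alon, Balogh, Bollob\'as and Morris~\cite{ABBM11} described the structure of almost all of them. Grosser, Hatami, Nelson and Norin~\cite{GHNN21} obtained the corresponding description for matroids. We begin by stating their results.

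\subsection*{Grosser-Hatami-Nelson-Norin theorem}

Roughly speaking, a typical member of a hereditary property is severely constrained on some subspace of bounded codimension, and nearly all of its entropy comes from the points outside that subspace.

To be precise, write $\cP^n$ for the set of matroids on $\F_2^n$ which belong to $\cP$. The \emph{entropy} of $\cP$ is $h(n,\cP)=\log|\cP^n|$, with logarithms to base $2$. A statement holds for \emph{almost every} member of $\cP$ if the proportion of $\cP^n$ satisfying it tends to $1$.

For a class $\cT$, let $\Ext^k(\cT)$ consist of the matroids $M$ such that $M[W]\in\cT$ for some subspace $W$ of codimension at most $k$. When $\cT$ is the class of matroids with constant value $i\in\{0,1\}$, we write $\cM(k,i)$ for $\Ext^k(\cT)$. The \emph{critical number} $\chi_c(\cP)$ of a non-trivial hereditary property is the largest $k$ for which $\cP$ includes $\cM(k,0)$ or $\cM(k,1)$. The value $k=0$ always qualifies, by Lemma~\ref{l:ramsey} below, and $\chi_c(\cP)$ is finite unless $\cP$ contains every matroid. If $\chi_c(\cP)=k$, then assigning arbitrary values outside one fixed subspace gives
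\begin{equation}\label{e:lower}
h(n,\cP)\ge(1-2^{-k})2^n\qquad\text{for } n\ge k.
\end{equation}
A non-trivial hereditary property with critical number $0$ is called \emph{thin}.

An \emph{affine pattern} on a space $E$ is a $\{0,1\}$-valued function on the complement of a hyperplane of $E$. Let $N$ be a matroid or an affine pattern on $E$, and let $M$ be a matroid on $V$. An \emph{$N$-instance} in $M$ is a linear injection $\phi\colon E\to V$ such that $M\circ\phi$ agrees with $N$ wherever $N$ is defined. If there is none, then $M$ is \emph{$N$-free}.

\begin{thm}[\cite{GHNN21}]\label{t:thin}
For a non-trivial hereditary property $\cT$, each of the following conditions implies the other two:
\begin{itemize}
\item[(a)] $\cT$ is thin,
\item[(b)] for some affine pattern $A$, all members of $\cT$ are $A$-free,
\item[(c)] $h(n,\cT)=o(2^n)$.
\end{itemize}
\end{thm}

The main theorem of~\cite{GHNN21} describes every property in terms of a thin one.

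\begin{thm}[\cite{GHNN21}]\label{t:main}
For each non-trivial hereditary property $\cP$ of critical number $k$, one can find a thin property $\cT$ such that $\Ext^k(\cT)$ contains almost every member of $\cP$.
\end{thm}

A hereditary property is \emph{locally characterized} if, for some finite set $\cN$ of matroids, its members are exactly the matroids which are $N$-free for all $N\in\cN$. For such properties $\cT$ can be given explicitly. Let $\Core^k(\cP)$ be the class of matroids $M$ all of whose extensions of dimension at most $\dim M+k$ lie in $\cP$.

\begin{thm}[\cite{GHNN21}]\label{t:local}
If $\cP$ is locally characterized and has critical number $k$, then $\Ext^k(\Core^k(\cP))$ contains almost every member of $\cP$.
\end{thm}

The proofs in~\cite{GHNN21} use a decomposition theorem for non-classical polynomial factors, the removal lemma of Luo~\cite{Luo19}, and the stability theorem of Liu, Luo, Nelson and Nomoto~\cite{LLNN20}. All three were obtained by higher order Fourier analysis. We know of no other proof of Theorem~\ref{t:main}.

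\subsection*{Our results}

We prove Theorems~\ref{t:thin}, \ref{t:main} and~\ref{t:local} without these tools. As in~\cite{GHNN21}, the proportion of exceptional matroids in the last two theorems is $2^{-\Omega(2^n)}$. For these two theorems the only fact we quote is the standard entropy bound on binomial coefficients. In particular, we do not use hypergraph containers, which are the usual substitute for regularity in problems of this type (see e.g.~\cite{FOU19}).

Suppose that $\cF\subseteq\cP^n$ has nearly the size given by \eqref{e:lower}. The argument has three steps.
\begin{itemize}
\item At a small cost in entropy, we fix the values on a set $Y$ so that the surviving members of $\cF$ are \emph{spread} outside $Y$. Then $Y$ must meet every large Bose-Burton geometry of order $k+1$, as otherwise a forbidden matroid can be embedded into a survivor one point at a time.
\item A set of density about $2^{-k}$ which meets all these geometries is nearly closed under addition. Hence $Y$ is close to a subspace $W$ of codimension $k$.
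\item The survivors have few distinct restrictions to $W$, so one of these restrictions has very many extensions in $\cP$. This forces it to belong to a fixed thin property.
\end{itemize}
The first step replaces both the decomposition theorem and the removal lemma. The second is a direct proof of the case of the stability theorem that we need. The third step, and the plan of locating $W$ by stability, are taken from~\cite{GHNN21}. Other borrowed ideas are credited where they appear.

For Theorem~\ref{t:thin} we also use the Sauer-Shelah lemma. This yields a power saving in the entropy estimate.

\begin{thm}\label{t:entropy}
For each non-trivial hereditary property $\cP$ of critical number $k$ there is $\eps>0$ such that
\[h(n,\cP)=(1-2^{-k})2^n+O(2^{(1-\eps)n}).\]
\end{thm}

The error term in~\cite{GHNN21} is $o(2^n)$, and the case $k=0$ of Theorem~\ref{t:entropy} was left open there.

Section~\ref{sec:tools} contains the extremal lemmas, including stability. In Section~\ref{sec:spread} we carry out the first step above. The theorems are deduced in Section~\ref{sec:entropy}.

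\section{Tools}\label{sec:tools}

The \emph{density} of a subset $S$ of a space $V$ is $|S|/|V|$. Everything in this section is derived from the binary form of Szemer\'edi's cube lemma, for which see Bonin and Qin~\cite[Lemma 21]{BQ00}. We include the usual proof.

\begin{lem}\label{l:cube}
Let $S$ have density $\alpha$ in an $n$-dimensional space $V$, and let $d\ge0$ be an integer. If $(\alpha/2)^{2^d}\ge2^{d-n}$, then $S$ contains a coset of a $d$-dimensional subspace.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. For $d\ge1$ the hypothesis gives $|S|\ge2$, so
\[\sum_{v\ne0}|S\cap(S+v)|=|S|(|S|-1)\ge|S|^2/2.\]
Thus $S\cap(S+v)$ has density at least $\alpha^2/2$ for some $v\ne0$. This set is a union of cosets of $\langle v\rangle$, and its image in $V/\langle v\rangle$ satisfies the hypothesis for $d-1$ and $n-1$. The preimage of the coset found there is as required.
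\end{proof}

Applying Lemma~\ref{l:cube} inside the coset of $Z$ which contains the most points of $S$, we obtain the following.

\begin{cor}\label{c:cube}
Let $S$ have density at least $\alpha>0$ in $V$, and let $Z$ be a subspace of $V$ whose dimension is large enough in terms of $\alpha$ and $d$. Then $v+Z'\subseteq S$ for some $v\in V$ and some $d$-dimensional subspace $Z'$ of $Z$.
\end{cor}

In the next two proofs we apply this corollary a bounded number of times with a fixed $\alpha$, producing a chain $Z_0\supseteq Z_1\supseteq\cdots$. The last subspace of the chain can be given any prescribed dimension, provided that $\dim Z_0$ is large enough.

The first application is a counting form of the matroid Ramsey theorem, which is a consequence of the Graham-Rothschild theorem~\cite{GR71}; see also~\cite{BGS15}. The argument is standard. Given a matroid $M$ on $Z$, we say that a linear map into $Z$ has \emph{color $i$} if it sends all non-zero vectors into $M^{-1}(i)$. Such a map is injective, because $0\notin M^{-1}(i)$.

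\begin{lem}\label{l:ramsey}
For every $d\ge0$ there are $R$ and $\rho=\rho_{\ref{l:ramsey}}(d)>0$ with the following property. If $M$ is a matroid on $Z$ and $\dim Z>R$, then for some $i\in\{0,1\}$ a uniformly random linear map $\F_2^d\to Z$ has color $i$ with probability at least $\rho$.
\end{lem}

\begin{proof}
First consider a matroid on a space $Z_0$ of large dimension $R$. In every non-zero subspace it takes one of its values on a set of density at least $1/4$. Corollary~\ref{c:cube} therefore gives subspaces $Z_0\supseteq\dots\supseteq Z_{2d}$ and cosets $v_j+Z_j\subseteq Z_{j-1}\setminus\{0\}$, for $1\le j\le 2d$, on each of which the matroid is constant. Select $d$ indices with the same constant $i$. A non-empty sum of the selected vectors lies in $v_j+Z_j$, where $j$ is its least index. So these vectors define a map $\F_2^d\to Z_0$ of color $i$.

Now let $\dim Z>R$. A uniformly random linear map $\theta\colon\F_2^R\to Z$ is injective with probability at least $1-2^R/|Z|\ge1/2$. In that event $\theta\circ\iota$ has color $0$ or $1$ for one of the at most $2^{Rd}$ linear injections $\iota\colon\F_2^d\to\F_2^R$. For each fixed $\iota$ the map $\theta\circ\iota$ is uniformly distributed, so we may take $\rho=2^{-Rd-2}$.
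\end{proof}

A \emph{copy of the Bose-Burton geometry $BB_{k,D}$} in $V$ is a set $L\setminus Z$, where $L$ is a $D$-dimensional subspace of $V$ and $Z$ is a subspace of codimension $k$ in $L$. We call $k$ its \emph{order}.

The second application is a form of the stability theorem~\cite[Theorem 1.3]{LLNN20}. It will be important that the range of $\delta$ does not depend on $D$. The first half of the proof adapts the inductive step in the geometric Erd\H{o}s-Stone theorem of Geelen and Nelson~\cite{GN15}. The second half is a version of the familiar fact, going back to Fournier~\cite{Fou77}, that a set which is nearly closed under addition is close to a subgroup.

\begin{lem}\label{l:stability}
Let $D>k\ge1$, let $0<\delta\le2^{-k-8}$, and let $n$ be large enough in terms of $k$, $D$ and $\delta$. Suppose that $Y\subseteq V=\F_2^n$ contains $0$, meets every copy of $BB_{k+1,D}$, and satisfies $|Y|\le(1+\delta)2^{n-k}$. Then $|W\setminus Y|\le\delta2^{n-k}$ for some subspace $W$ of codimension $k$.
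\end{lem}

\begin{proof}
Write $\mu(S)=|S|/2^{n-k}$, so that $\mu(V)=2^k$ and $\mu(Y)\le1+\delta$. Let
\[Q=\{x\in V\setminus Y:\ \mu(Y\cup(Y+x))\le2-\delta\}.\]
We show that $\mu(Q)\le\delta$, and then find $W$ inside $Y\cup Q$.

Suppose that $\mu(Q)>\delta$. Starting from $Z_0=V$, we use Corollary~\ref{c:cube} for $j=1,\dots,k+1$ to choose a subspace $Z_j\subseteq Z_{j-1}$ and a coset $v_j+Z_j\subseteq S_j$, where
\[S_1=Q,\qquad S_j=V\setminus(Y+\langle v_1,\dots,v_{j-1}\rangle)\quad\text{for } j\ge2.\]
For $j\ge2$ the complement of $S_j$ is a union of at most $2^{k-1}$ translates of $Y\cup(Y+v_1)$. As $v_1\in Q$, we get $\mu(S_j)\ge2^k-2^{k-1}(2-\delta)\ge\delta$. So the corollary applies at every step with $\alpha=2^{-k}\delta$, and we can arrange that $Z=Z_{k+1}$ has dimension $D-k-1$.

If $v$ is a non-empty sum of the chosen vectors with largest index $j$, then $v+Z$ lies in $S_j+\langle v_1,\dots,v_{j-1}\rangle$, which is disjoint from $Y$. Since $0\in Y$, the vectors $v_1,\dots,v_{k+1}$ are independent modulo $Z$. Hence these cosets $v+Z$ form a copy of $BB_{k+1,D}$ disjoint from $Y$. This contradiction shows that $\mu(Q)\le\delta$.

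Next define
\[f(x)=\mu((Y+x)\cap Y),\qquad g(x)=\mu((Y+x)\setminus Y)=\mu(Y)-f(x),\]
and note that $g(x+x')\le g(x)+g(x')$. Every $x\notin Y\cup Q$ satisfies $2\mu(Y)-f(x)>2-\delta$. Such $x$ exist, since $\mu(Y\cup Q)<2\le\mu(V)$. Therefore
\begin{equation}\label{e:f}
\mu(Y)>1-\delta,\qquad\text{and}\qquad f(x)<3\delta\quad\text{for all } x\notin Y\cup Q.
\end{equation}
From $\sum_{x\in V}f(x)=|Y|\mu(Y)$ we obtain
\[\sum_{y\in Y}g(y)=\sum_{x\notin Y}f(x)\le3\delta2^n+2|Q|\le4\delta2^n.\]
Thus the set $Y'=\{y\in Y: g(y)\le1/8\}$ satisfies $\mu(Y\setminus Y')\le32\delta2^k\le1/8$.

Let $W=Y'+Y'$. If $x\in W+W$, then $g(x)\le1/2$, and so
\[f(x)>1/2-\delta>1/4\ge2\mu(Y\setminus Y').\]
It follows that $Y'+x$ meets $Y'$, that is, $x\in W$. Hence $W$ is a subspace on which $f>1/4$, and \eqref{e:f} gives $W\subseteq Y\cup Q$. Finally, $\mu(W)$ is a power of two and $1/2<\mu(Y')\le\mu(W)<2$. So $\mu(W)=1$, and $W$ has codimension $k$.
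\end{proof}

\section{Critical number and spread families}\label{sec:spread}

Throughout this section $\cP$ is a non-trivial hereditary property of critical number $k\ge0$. We fix a space $E$, a subspace $E_0$ of codimension $k+1$, and matroids $N_0,N_1$ on $E$ such that
\begin{equation}\label{e:N}
N_i\notin\cP\quad\text{and}\quad N_i[E_0]\equiv i\qquad\text{for } i\in\{0,1\}.
\end{equation}
To obtain $N_i$, take a member of $\cM(k+1,i)\setminus\cP$. For $E$ large enough, its space embeds in $E$ so as to meet $E_0$ in a subspace on which the matroid equals $i$. Now give all remaining points the value $i$.

Let $\cF$ be a non-empty family of matroids on $V$. For $S\subseteq V\setminus\{0\}$ and $\sigma\colon S\to\{0,1\}$, let $\cF_\sigma$ be the set of members of $\cF$ which agree with $\sigma$ on $S$.

\begin{definition}
The family $\cF$ is \emph{$\eta$-spread} on a set $X\subseteq V\setminus\{0\}$ if $|\cF_\sigma|\le2^{-\eta|S|}|\cF|$ for all $S\subseteq X$ and all $\sigma\colon S\to\{0,1\}$.
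\end{definition}

This notion, and the device of fixing coordinates to achieve it, appear as blockwise density in communication complexity~\cite{GLMWZ16,GPW17}, and as spreadness in extremal set theory~\cite{ALWZ21,KZ24}. We will show that no subfamily of $\cP^n$ is spread on a large Bose-Burton geometry of order $k+1$.

A random member of a spread family is exponentially unlikely to be almost constant on a given large set. We therefore want a small collection of test sets which controls the embedding of $N_0$ and $N_1$. The cylinder intersections of Babai, Nisan and Szegedy~\cite{BNS92} form such a collection.

Let $G$ be a space and let $Z=G^r$. A \emph{cylinder intersection} is a set $C_1\cap\dots\cap C_r\subseteq Z$, where membership of $(z_1,\dots,z_r)$ in $C_j$ does not depend on $z_j$. There are at most $2^{r|Z|/|G|}$ such sets. We call $S\subseteq Z$ \emph{$(\beta,\gamma)$-dense} if $|S\cap C|\ge\beta|C|$ for every cylinder intersection $C$ with $|C|\ge\gamma|Z|$.

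The next lemma lets us embed one point at a time. Its proof is a change of variables, of the kind used to put linear forms into normal form in~\cite{GT10}.

\begin{lem}\label{l:step}
Let $b_1,\dots,b_r$ list the non-zero vectors of $E$, and let $S_1,\dots,S_r\subseteq Z=G^r$. For $0\le t\le r$, let $p_t$ be the probability that a uniformly random linear map $\psi\colon E\to Z$ satisfies $\psi(b_j)\in S_j$ for all $j\le t$. If $t\ge1$ and $S_t$ is $(\beta,\gamma)$-dense, then
\[p_t\ge\beta(p_{t-1}-\gamma).\]
\end{lem}

\begin{proof}
Any two distinct non-zero vectors of $E$ are independent. So there are linear maps $\ell_1,\dots,\ell_r\colon E\to\F_2$ with $\ell_j(b_t)=1$ for all $j$, and $\ell_j(b_j)=0$ for all $j\ne t$. Every linear map $\psi\colon E\to Z$ can be written uniquely as
\[\psi(b)=\psi_0(b)+(\ell_1(b)z_1,\dots,\ell_r(b)z_r),\]
where $\psi_0$ is linear, $\psi_0(b_t)=0$, and $z=(z_1,\dots,z_r)\in Z$.

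Fix $\psi_0$. Then $\psi(b_t)=z$, while for $j\ne t$ the vector $\psi(b_j)$ does not depend on $z_j$. Hence
\[C=\{z\in Z:\ \psi(b_j)\in S_j\text{ for all } j<t\}\]
is a cylinder intersection, and $|S_t\cap C|\ge\beta(|C|-\gamma|Z|)$ whatever the size of $C$. Dividing by $|Z|$ and averaging over $\psi_0$ gives the lemma.
\end{proof}

Let $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$. We use the standard estimate (see e.g.~\cite[Theorem 3.1]{Gal14})
\begin{equation}\label{e:binom}
\sum_{j\le\beta m}\binom mj\le2^{H(\beta)m}\qquad\text{for } 0<\beta\le1/2.
\end{equation}

\begin{lem}\label{l:spread}
For every $\eta>0$ there is $D=D_{\ref{l:spread}}(\cP,\eta)>k$ with the following property. Let $\cF$ be a family of matroids on $V$ which is $\eta$-spread on a copy $B$ of $BB_{k+1,D}$. Then there is $F\in\cF$ such that no matroid on $V$ which agrees with $F$ on $B$ belongs to $\cP$.
\end{lem}

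\begin{proof}
Let $r=|E|-1$ and $\rho=\rho_{\ref{l:ramsey}}(\dim E_0)$. Choose $0<\beta\le1/2$ with $H(\beta)\le\eta/2$, and let $\gamma=\rho(\beta/2)^r$. Let $G$ be a space which is large in terms of $E$ and $\eta$, and set $D=k+1+r\dim G$. We can then write $B=(K\oplus Z)\setminus Z$, where $\dim K=k+1$ and $Z$ is identified with $G^r$.

Choose $F\in\cF$ uniformly at random. For $a\in K\setminus\{0\}$ and $c\in\{0,1\}$ let
\[S_{a,c}=\{z\in Z:\ F(a+z)=c\}.\]
Fix $a$, $c$ and a cylinder intersection $C$ with $|C|\ge\gamma|Z|$. As $a+C\subseteq B$, each possible restriction of $F$ to $a+C$ has probability at most $2^{-\eta|C|}$. By \eqref{e:binom},
\[\Pr\big[\,|S_{a,c}\cap C|<\beta|C|\,\big]\le2^{(H(\beta)-\eta)|C|}\le2^{-\eta\gamma|Z|/2}.\]
There are at most $2^{k+2+r|Z|/|G|}$ triples $(a,c,C)$, which is less than $2^{\eta\gamma|Z|/2}$ for large $G$. We may therefore fix $F\in\cF$ for which all the sets $S_{a,c}$ are $(\beta,\gamma)$-dense.

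Let $M$ agree with $F$ on $B$, and let $i$ be the color given by Lemma~\ref{l:ramsey} for $M[Z]$ and $d=\dim E_0$. We will find an $N_i$-instance in $M$. Let $\pi\colon E\to K$ be a linear map with kernel $E_0$. List the non-zero vectors of $E$ as $b_1,\dots,b_r$, beginning with the $s=|E_0|-1$ vectors that lie in $E_0$. Put
\[S_j=\{z\in Z:\ \pi(b_j)+z\in M^{-1}(N_i(b_j))\},\]
and define $p_t$ as in Lemma~\ref{l:step}.

For $j\le s$ we have $S_j=Z\cap M^{-1}(i)$, so $p_s\ge\rho$ by the choice of $i$. For $t>s$ the set $S_t$ is one of the sets $S_{a,c}$, so Lemma~\ref{l:step} gives $p_t\ge\beta p_{t-1}/2$ as long as $p_{t-1}\ge2\gamma$. Since $\rho(\beta/2)^{r-1}\ge2\gamma$, induction yields $p_t\ge\rho(\beta/2)^{t-s}$ for $s\le t\le r$.

In particular $p_r>0$. So there is $\psi$ for which the linear map $\phi=\pi+\psi$ sends every $b_j$ into $M^{-1}(N_i(b_j))$. No $b_j$ is sent to $0$, so $\phi$ is injective and is an $N_i$-instance in $M$. By \eqref{e:N}, $M\notin\cP$.
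\end{proof}

\begin{cor}\label{c:fix}
Let $\eta>0$ and $D=D_{\ref{l:spread}}(\cP,\eta)$. For every non-empty $\cF\subseteq\cP^n$ there are a family $\cF'\subseteq\cF$ and a set $Y\subseteq\F_2^n$ containing $0$ such that
\begin{itemize}
\item $\log|\cF'|\ge\log|\cF|-\eta2^n$,
\item all members of $\cF'$ agree on $Y\setminus\{0\}$,
\item $Y$ meets every copy of $BB_{k+1,D}$.
\end{itemize}
\end{cor}

\begin{proof}
Choose $T\subseteq\F_2^n\setminus\{0\}$ and $\tau\colon T\to\{0,1\}$ to maximize $2^{\eta|T|}|\cF_\tau|$. Let $\cF'=\cF_\tau$ and $Y=T\cup\{0\}$. Comparison with $T=\emptyset$ gives the first condition, and the second is clear. Comparison with the extensions of $\tau$ shows that $\cF'$ is $\eta$-spread on the complement of $Y$. As $\cF'\subseteq\cP$, Lemma~\ref{l:spread} implies that this complement contains no copy of $BB_{k+1,D}$.
\end{proof}

\section{Entropy and proofs of the main results}\label{sec:entropy}

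We start with thin properties. A family of $\{0,1\}$-valued functions \emph{shatters} a set $S$ if its restrictions to $S$ include all $2^{|S|}$ functions. The Sauer-Shelah lemma~\cite{Sau72,She72} states that a family of such functions on $m$ points which shatters no set of size greater than $s$ has at most $\sum_{j\le s}\binom mj\le(m+1)^s$ members. Combining it with a Tur\'an-type bound is a known way to save a power; see~\cite{CPT19,Ter18} for relational structures. The proofs of Theorems~\ref{t:main} and~\ref{t:local} do not depend on this argument.

\begin{proof}[Proof of Theorem~\ref{t:thin}]
\textbf{(a) $\Rightarrow$ (b):} Let $D=D_{\ref{l:spread}}(\cT,1)$, and let $B$ be the complement of a hyperplane in $\F_2^D$. The family of all matroids on $\F_2^D$ is $1$-spread on $B$. Take $F$ from Lemma~\ref{l:spread}, and let $A=F|_B$. If $\phi$ were an $A$-instance in some $M\in\cT$, then $M\circ\phi$ would be a member of $\cT$ agreeing with $F$ on $B$, which is impossible.

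\textbf{(b) $\Rightarrow$ (c):} Let $A$ be defined on a space of dimension $d+1$, and suppose that $\cT^n$ shatters $S\subseteq\F_2^n\setminus\{0\}$. If $S$ contained a coset of a $d$-dimensional subspace, then some linear injection would map the domain of $A$ onto this coset, and would be an $A$-instance in a member of $\cT^n$. So $S$ contains no such coset, and Lemma~\ref{l:cube} gives $|S|\le4\cdot2^{(1-2^{-d})n}$. By the Sauer-Shelah lemma,
\begin{equation}\label{e:thin}
h(n,\cT)\le4n\,2^{(1-2^{-d})n}.
\end{equation}

\textbf{(c) $\Rightarrow$ (a):} If $\cT$ includes $\cM(1,0)$ or $\cM(1,1)$, then $h(n,\cT)\ge2^{n-1}$ for all $n\ge1$.
\end{proof}

Now let $\cP$ be a non-trivial hereditary property of critical number $k\ge1$. For an integer $d\ge0$, define the hereditary property
\[\cT_d=\{M:\ M[U]\in\Core^k(\cP)\text{ for every subspace } U\text{ with }\dim U\le d\}.\]
The two remaining lemmas correspond to Lemmas~3.2 and~4.4 of~\cite{GHNN21}. In the first we replace the random packing used there by a classical vector space partition (see~\cite{Bu80}).

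\begin{lem}\label{l:ext}
There is $\eps=\eps_{\ref{l:ext}}(k,d)>0$ with the following property. Let $n\ge d+2k$, let $W$ be a subspace of codimension $k$ in $V=\F_2^n$, and let $M\notin\cT_d$ be a matroid on $W$. Then at most $2^{(1-2^{-k}-\eps)2^n}$ members of $\cP^n$ extend $M$.
\end{lem}

\begin{proof}
There is a subspace $U\subseteq W$ with $\dim U\le d$ such that $M[U]$ has an extension $N\notin\cP$ of dimension at most $\dim U+k$. As $\cP$ is hereditary, we may assume that $\dim N=\dim U+k$.

Identify $W/U$ with the additive group of a finite field $\mathbb{K}$. Since $\dim(W/U)\ge k$, we can choose a $k$-dimensional $\F_2$-subspace $J$ of $\mathbb{K}$ and identify $V/U$ with $J\times\mathbb{K}$, so that $W/U=\{0\}\times\mathbb{K}$. For $t\in\mathbb{K}$ let $U_t\subseteq V$ be the preimage of $\{(a,ta):a\in J\}$. Then $U_t$ is a subspace of dimension $\dim N$ containing $U$, and the sets $U_t\setminus U$ partition $V\setminus W$.

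Let $q=2^{d+k}$. This partition has at least $2^n/q$ parts, each of size less than $q$. On each part $U_t\setminus U$, some assignment of values turns $U_t$ into a copy of $N$, and is therefore excluded. So the number of extensions of $M$ in $\cP^n$ is at most
\[2^{|V\setminus W|}(1-2^{-q})^{2^n/q}.\]
As $1-x\le2^{-x}$ for $x\ge0$, we may take $\eps=2^{-q}/q$.
\end{proof}

\begin{lem}\label{l:general}
For every $d\ge0$ there is $\eta>0$ such that, for all sufficiently large $n$,
\[|\cP^n\setminus\Ext^k(\cT_d)|\le2^{(1-2^{-k}-\eta)2^n}\le2^{-\eta2^n}|\cP^n|.\]
\end{lem}

\begin{proof}
The second inequality is \eqref{e:lower}. For the first, choose in order
\[\eps=\eps_{\ref{l:ext}}(k,d),\qquad\delta=\min\{\eps,2^{-k-8}\},\qquad\eta=2^{-k-1}\delta,\qquad D=D_{\ref{l:spread}}(\cP,\eta),\]
and let $n$ be large. Suppose that $\cF=\cP^n\setminus\Ext^k(\cT_d)$ violates the inequality, and let $\cF'$ and $Y$ be given by Corollary~\ref{c:fix}. Then
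\begin{equation}\label{e:big}
2^n-|Y|\ge\log|\cF'|>(1-2^{-k}-2\eta)2^n=2^n-(1+\delta)2^{n-k}.
\end{equation}
So Lemma~\ref{l:stability} applies to $Y$, and gives a subspace $W$ of codimension $k$ with $|W\setminus Y|\le\delta2^{n-k}$.

The members of $\cF'$ have at most $2^{|W\setminus Y|}$ distinct restrictions to $W$. By the definition of $\cF$, none of these restrictions lies in $\cT_d$. Lemma~\ref{l:ext} now gives
\[\log|\cF'|\le\delta2^{n-k}+2^n-2^{n-k}-\eps2^n.\]
Together with \eqref{e:big} this yields $\eps<2^{1-k}\delta\le\delta$, contrary to the choice of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $k=0$, take $\cT=\cP$. Otherwise let $N_0$, $N_1$ and $E_0\subset E$ be as in \eqref{e:N}, and let $d=\dim E_0+1$. By Lemma~\ref{l:general} it suffices to check that $\cT_d$ is thin.

For some $i$ we have $\cM(k,i)\subseteq\cP$. Then $\cT_d$ contains all matroids with constant value $i$, so it is non-trivial. Next, let $E_1$ be a $d$-dimensional subspace of $E$ containing $E_0$. It has codimension $k$ in $E$. Hence for each $i\in\{0,1\}$ the matroid $N_i[E_1]\in\cM(1,i)$ lies outside $\Core^k(\cP)$, and so outside $\cT_d$. Thus $\chi_c(\cT_d)=0$.
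\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
As $\Core^0(\cP)=\cP$, we may assume that $k\ge1$. Let $\cN$ be a finite set of forbidden matroids defining $\cP$, and let $d$ bound their dimensions. By Lemma~\ref{l:general} it suffices to show that $\cT_d\subseteq\Core^k(\cP)$.

Let $M$ be a matroid with $M[W]\in\cT_d$ for a subspace $W$ of codimension at most $k$. We must show that $M\in\cP$. If $U$ is a subspace of dimension at most $d$, then $M[U\cap W]\in\Core^k(\cP)$, and $U\cap W$ has codimension at most $k$ in $U$. So $M[U]\in\cP$. It follows that $M$ is $N$-free for every $N\in\cN$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
The lower bound is \eqref{e:lower}. Let $\cT$ be given by Theorem~\ref{t:main}. For large $n$, at least half of $\cP^n$ lies in $\Ext^k(\cT)$. As $\cT$ is hereditary, each of these matroids restricts to a member of $\cT$ on one of the at most $2^{kn}$ subspaces of codimension exactly $k$. Therefore
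\[h(n,\cP)\le1+kn+h(n-k,\cT)+(1-2^{-k})2^n,\]
and the upper bound follows from \eqref{e:thin}.
\end{proof}

\end{document}
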